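# Minimal presentations of the Lie algebras of automorphic functions on a torus and on curves of higher genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lie algebra of the $sl(n,\mathbb C)$-valued automorphic functions on a torus with $N$ orbits of poles is described by generators and relations in r-matrix form, for all $n\ge2$ and $N\ge1$. We then show that it has a presentation with two generators and $N+3$ relations, and that neither number can be lowered. This follows from a theorem on the current algebra of a simple Lie algebra over a smooth affine curve of any genus. In rank at least four, the universal central extension of every such current algebra has two generators and two relations.

## 1. Introduction

Classical r-matrices with a spectral parameter are rational, trigonometric or elliptic [2]. The first two classes lead to polynomial current algebras and loop algebras, whose defining relations come from Kac–Moody theory. The elliptic ones exist only for $sl(n,\mathbb C)$. They lead to the algebras of automorphic functions on a torus of Reyman and Semenov-Tian-Shansky [3].

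Uglov [1] presented the algebra with $n=2$ and two orbits of poles by six generators and twenty-one listed relations. The case $n=2$ with one orbit is also known from the Landau–Lifshitz equation [4], and it has been extended to a special family of curves of higher genus [5]. Skrypnyk [6] studied the quasi-grading of the $sl(n)$ algebra. Lombardo and Oelen [7] identified Uglov's algebra with a current algebra on a punctured elliptic curve. Relations for centrally extended current algebras on particular curves are given, for example, in [8, 9]. To our knowledge, the least possible number of relations has not been determined for any of the elliptic algebras.

In this paper we extend Uglov's presentation to all $n$ and any number $N$ of orbits. Our main result is that the smallest presentation has **two generators and $N+3$ relations**, whatever the value of $n$. In particular, Uglov's algebra is defined by two generators and five relations, and cannot be defined by four relations on any generating set. The proof applies to other simple Lie algebras and to curves of arbitrary genus, where $N+3$ is replaced by the first Betti number plus two.

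The method is to add together relations of different weights with respect to one generic Cartan element. For generators this device goes back to Kuranishi [10]. Two-generator presentations of finite-dimensional simple Lie algebras were studied in [11], and bounded presentations of groups in [12]. The work here lies in finding relations that repeat no weight too often. We use Kassel's description of universal central extensions [13], and the Jacobi identity computations in Lemma 4 are of the kind used there. The one-variable case of that lemma is known from [14].

## 2. Definition of the Lie algebra $\mathcal E_{n,\nu}$ and the main Theorem

Let $\Lambda=\mathbb Z+\tau\mathbb Z$ with $\operatorname{Im}\tau>0$, and let $\mathfrak g=sl(n,\mathbb C)$. Take $n\times n$ matrices with $I_1^n=I_2^n=1$ and $I_2I_1=\varepsilon I_1I_2$, where $\varepsilon$ is a primitive $n$-th root of unity. Let $1,\tau\in\Lambda$ act on $\mathfrak g$ by conjugation with $I_1,I_2$. Then $\mathfrak g$ has a basis of eigenvectors $\sigma_\chi$, one for each non-trivial character $\chi$ of $\Lambda/n\Lambda$.

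Write $\chi(1)=e^{2\pi i\mu}$, $\chi(\tau)=e^{2\pi i\mu'}$ and $\omega=\mu\tau-\mu'$. With $\vartheta$ the odd theta function, put
$$w_\chi(u)=e^{2\pi i\mu u}\,\frac{\vartheta'(0)\,\vartheta(u+\omega)}{\vartheta(u)\,\vartheta(\omega)} .$$
This function has simple poles on $\Lambda$, has residue $1$ at $0$, and satisfies $w_\chi(u+\lambda)=\chi(\lambda)w_\chi(u)$. The elliptic r-matrix, regarded as an operator on $\mathfrak g$, is
$$r(u)\sigma_\chi=w_\chi(u)\sigma_\chi,\qquad r(u)=u^{-1}+r_0+r_1u+\dots$$
For $n=2$ it is odd, so $r_0=0$. Fix $\nu_1,\dots,\nu_N\in\mathbb C$, distinct modulo $\Lambda$.

**Definition.** *The Lie algebra $\mathcal E_{n,\nu}$ is generated by $N$ copies $\mathfrak g^a=\{x^a:x\in\mathfrak g\}$ of the vector space $\mathfrak g$. For $a\ne c$ the relations are*
$$[x^a,y^c]=[x,\,r(\nu_a-\nu_c)y]^a+[r(\nu_c-\nu_a)x,\,y]^c. \tag{1}$$
*If $n\ge3$, the remaining relations are, whenever $\sum_i[x_i,y_i]=0$ in $\mathfrak g$,*
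$$\sum_i[x_i^a,y_i^a]=\sum_i\big([r_0x_i,y_i]+[x_i,r_0y_i]\big)^a. \tag{2}$$
*If $n=2$, they are, whenever $\sum_i[x_i,[y_i,z_i]]=0$ in $\mathfrak g$,*
$$\sum_i[x_i^a,[y_i^a,z_i^a]]=\sum_i\big([r_1x_i,[y_i,z_i]]+[x_i,[r_1y_i,z_i]]+[x_i,[y_i,r_1z_i]]\big)^a. \tag{3}$$

*Remark.* By linearity these are finitely many relations. For $n=N=2$ they are the relations of [1], up to normalization.

**Theorem 1.** *Let $n\ge2$ and $N\ge1$.*

1. *As a linear space, $\mathcal E_{n,\nu}$ is the direct sum of the subalgebras $\mathcal E^a$ generated by the $\mathfrak g^a$. It is isomorphic to the algebra $\mathcal A$ of automorphic functions described in Section 3.*
2. *$\mathcal E_{n,\nu}$ has a presentation with $2$ generators and $N+3$ relations.*
3. *Any presentation of $\mathcal E_{n,\nu}$ with $d$ generators has $d\ge2$ and at least $d+N+1$ relations.*
4. *For $n\ge4$, the universal central extension of $\mathcal E_{n,\nu}$ has a presentation with $2$ generators and $2$ relations.*

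Statements 2–4 are reduced to Theorem 2 in Section 4. Statement 1 and Theorem 2 are proved in the Appendix.

## 3. Geometric realization of $\mathcal E_{n,\nu}$

Let $\mathcal A$ be the Lie algebra of meromorphic maps $\varphi:\mathbb C\to\mathfrak g$ with poles only on $\bigcup_a(\nu_a+\Lambda)$ and with $\varphi(u+\lambda)=\lambda\cdot\varphi(u)$ for $\lambda\in\Lambda$. A holomorphic element of $\mathcal A$ is bounded, hence constant and $\Lambda$-invariant, hence zero. So elements of $\mathcal A$ are determined by their principal parts at the $\nu_a$.

The functions $r(u-\nu_a)x$ and their derivatives realize all principal parts. Therefore $\mathcal A=\bigoplus_a\mathcal A^a$, where $\mathcal A^a$ consists of the functions with poles only on $\nu_a+\Lambda$. Under the substitution
$$x^a\longmapsto r(u-\nu_a)x \tag{4}$$
the two sides of each of (1)–(3) have the same principal parts. Thus (4) defines a homomorphism $\mathcal E_{n,\nu}\to\mathcal A$. This is the isomorphism of Theorem 1.

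For an affine curve $X$, let $\mathcal O(X)$ be its ring of regular functions.

**Proposition 1.** *Let a finite group $\Gamma$ act freely on a smooth irreducible affine curve $Y$, and by inner automorphisms on a simple Lie algebra $\mathfrak g$. Then $(\mathfrak g\otimes\mathcal O(Y))^\Gamma\cong\mathfrak g\otimes\mathcal O(Y/\Gamma)$. In particular, $\mathcal A\cong sl(n,\mathbb C)\otimes\mathcal O(X)$ with $X=(\mathbb C/\Lambda)\setminus\{\nu_1,\dots,\nu_N\}$.*

*Proof.* The left side is the algebra of sections of the adjoint bundle of a principal bundle on $Y/\Gamma$, whose structure group is the adjoint group of $\mathfrak g$. A principal bundle with connected semisimple structure group on a smooth complex affine curve is trivial [15]. For $\mathcal A$, take $\Gamma=\Lambda/n\Lambda$, and let $Y$ be $\mathbb C/n\Lambda$ with the poles removed. $\square$

This is a standard consequence of [15]. For $n=2$ an explicit isomorphism is given in [7].

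Call an affine curve *plane* if it is isomorphic to a closed curve in $\mathbb C^2$.

**Proposition 2.** *Smooth irreducible affine curves of genus $0$ or $1$ are plane.*

*Proof.* In genus $0$ the curve has an equation $y\,p(x)=1$. In genus $1$ it is obtained from a Weierstrass curve $y^2=p(x)$ by deleting finitely many points. Let $x_1,\dots,x_m$ be their distinct $x$-coordinates. Choose a polynomial $q$ as follows. If a point of $X$ remains over $x_j$, then $q(x_j)$ is its $y$-coordinate. Otherwise $q(x_j)^2\neq p(x_j)$.

The function $z=(y-q(x))/\prod_j(x-x_j)$ is regular on $X$ and has a pole at every deleted point. Also, $x$ has a pole at infinity. Hence $(x,z):X\to\mathbb C^2$ is proper. It is an injective immersion because $y\in\mathbb C[x,z]$. $\square$

## 4. Curves of arbitrary genus

From now on $\mathfrak g$ is any simple complex Lie algebra, of rank $\ell$. Let $X$ be a smooth irreducible affine curve of genus $g_X$ with $N$ punctures. Its first Betti number is $b=2g_X+N-1$. Put $A=\mathcal O(X)$ and $L=\mathfrak g\otimes A$. By [13], the universal central extension of $L$ is
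$$\widehat L=L\oplus Z,\qquad Z=H_2(L)=\Omega^1_A/dA .$$
Here $Z$ is the first de Rham cohomology of $X$, so $\dim Z=b$.

**Theorem 2.**

1. *Let $\ell+b\ge3$. If $\mathfrak g=sl(2,\mathbb C)$, assume also that $X$ is plane. Then $L$ has a presentation with $2$ generators and $b+2$ relations.*
2. *Let $\ell\ge4$, or let $\ell=3$ and $X$ be plane. Then $\widehat L$ has a presentation with $2$ generators and $2$ relations.*
3. *Let $\mathfrak g=sl(2,\mathbb C)$ and $b\ge5$, with $X$ not necessarily plane. Then $L$ has a presentation with $4$ generators and $b+4$ relations.*
4. *Any presentation of $L$ with $d$ generators has $d\ge 2$ and at least $d+b$ relations. For $\widehat L$ the bounds are $d\ge2$ and $d$ relations.*

By Proposition 1, the theorem applies to all automorphic Lie algebras with inner action and no fixed points outside the poles. A torus with $N$ punctures has $b=N+1\ge2$ and is plane by Proposition 2. So statements 2–4 of Theorem 1 follow from its statement 1 and Theorem 2.

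## 5. Conclusion

In the cases covered by Theorem 2, the least possible excess of relations over generators equals the first Betti number of the curve. It does not depend on $\mathfrak g$ or on the moduli of the curve. The minimal presentations are obtained constructively, but their relations are long, and (1)–(3) are more convenient for calculation.

We have not determined the minimum in the following cases:

- the polynomial and loop algebras with $\ell+b\le2$;
- $sl(2,\mathbb C)$ on non-plane curves, beyond statement 3 of Theorem 2;
- the algebras $\widehat L$ of small rank not covered by statement 2.

Outer actions and actions with fixed points are not treated.

## Appendix

Let $\mathfrak h$ be a Cartan subalgebra of $\mathfrak g$, with root vectors $x_\alpha$, simple roots $\alpha_i$ and Chevalley generators $e_i,f_i,h_i$. Let $\theta$ be the highest root, and put $a_{ij}=\alpha_j(h_i)$ and $\theta_i=\theta(h_i)$. In the simply-laced case every root counts as both long and short. Every non-trivial finite-dimensional irreducible module with weights in the root lattice has all short roots among its weights.

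Fix $h=\sum c_ih_i$, where the $c_i$ are positive and linearly independent over $\mathbb Q$. For $sl(2,\mathbb C)$ take $c_1=1$. Distinct integral weights take distinct values on $h$.

A *weighted presentation* consists of:

- the generator $h$, of weight $0$;
- finitely many further generators $u$, with non-zero weights $\lambda_u$ in the root lattice;
- the relations $[h,u]=\lambda_u(h)u$;
- finitely many further relations, each homogeneous in weight.

When we count weights, only the further generators and further relations are counted.

**Lemma 1.** *(a) Suppose that each weight occurs at most $d-1$ times among the generators of a weighted presentation, and at most $m$ times among its relations. Then the algebra has an ordinary presentation with $d$ generators, one of which is $h$, and $d-1+m$ relations.*

*(b) Suppose that some generators are discarded and homogeneous elements $v_1,\dots,v_q$ of non-zero weights are adjoined, so that the new set still generates. Then there is a weighted presentation on the new set. The weights of its relations are the old ones together with the weights of $v_1,\dots,v_q$.*

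*Proof.* (a) Divide the generators into $d-1$ sets, each without repeated weights. Let $y_j$ be the sum of the $j$-th set, and let $P_j$ be the monic polynomial whose roots are the $\lambda_u(h)$ for $u$ in this set. By Lagrange interpolation, the generators $h,u$ with relations $[h,u]=\lambda_u(h)u$ define the same algebra as $h,y_j$ with relations $P_j(\operatorname{ad}h)y_j=0$.

Divide the other relations into $m$ sets without repeated weights, and replace each set by its sum. An ideal containing such a sum contains each summand, since the summands are eigenvectors of $\operatorname{ad}h$ with distinct eigenvalues.

(b) Adjoin each $v_j$ together with a relation expressing it in the old generators. Then eliminate each discarded generator by substituting a homogeneous expression for it in the new set. These are Tietze transformations. $\square$

**Lemma 2.** *Let $R$ be a finite-dimensional $\mathfrak g$-module and $\lambda_1,\dots,\lambda_q$ a list of weights, with repetitions allowed. Suppose that each irreducible $V$ occurs in $R$ at most $\#\{j:V_{\lambda_j}\neq0\}$ times. Then $R$ is generated by vectors of weights $\lambda_1,\dots,\lambda_q$.*

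*Proof.* Decompose $R$ into irreducibles. Assign to each summand an index $j$ for which it has the weight $\lambda_j$, giving different indices to isomorphic summands. For each $j$, add together non-zero vectors of weight $\lambda_j$, one from each summand with index $j$. These summands are pairwise non-isomorphic, so the resulting vector generates their sum. $\square$

Let $T$ have basis $t_1,\dots,t_k$ with $k\le3$, and let $S=\mathbb C[t_1,\dots,t_k]=\bigoplus_m S_m$. Put
$$\mathcal F=\mathfrak g\ltimes\operatorname{Lie}(\mathfrak g\otimes T),$$
where $\operatorname{Lie}$ denotes the free Lie algebra. This algebra is graded by degree in $T$, and it maps onto $\mathfrak g\otimes S$. We write $x(t)$ for $x\otimes t$. We take as its generators $h,e_i,f_i$ and the first $k$ of
$$z_1=x_\theta(t_1),\qquad z_2=x_{-\theta}(t_2),\qquad z_3=x_\theta(t_3).$$

**Lemma 3.** *For $\ell\ge2$ and large $M$, the algebra $\mathcal F$ has the weighted presentation with relations*
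$$h=\sum c_i[e_i,f_i],\qquad [[e_i,f_i],e_i]=2e_i,\qquad [[e_i,f_i],f_i]=-2f_i, \tag{5}$$
$$[e_i,f_j]=(\operatorname{ad}e_i)^{1-a_{ij}}e_j=(\operatorname{ad}f_i)^{1-a_{ij}}f_j=0\quad(i\ne j), \tag{6}$$
$$[e_i,z_1]=[f_i,z_2]=(\operatorname{ad}f_i)^{\theta_i+1}z_3=0, \tag{7}$$
$$(\operatorname{ad}f_i)^Mz_1=(\operatorname{ad}e_i)^Mz_2=(\operatorname{ad}e_i)^Mz_3=0. \tag{8}$$
*Relations in (6) that differ only by sign are counted once. For $sl(2,\mathbb C)$ it has the weighted presentation with relations*
$$h=[e,f],\qquad [e,z_j]=(\operatorname{ad}f)^4z_j=0\ \ (j=1,3),\qquad [f,z_2]=(\operatorname{ad}e)^4z_2=0. \tag{9}$$

*Proof.* The relations hold in $\mathcal F$. Conversely, assume (5)–(8), put $h_i=[e_i,f_i]$, and fix $j$. If $a_{ij}=0$, then $e_i,f_i$ commute with $e_j,f_j$. If $i$ is a neighbour of $j$ in the Dynkin diagram, then (6) and the $sl(2)$ relations give
$$\prod_{m=0}^{-a_{ij}}(\operatorname{ad}h_i+m)\,e_j=0 .$$
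The diagram is a tree, so the $h_i$ attached to the neighbours of $j$ commute with each other. Hence $e_j$ is a sum of their joint eigenvectors, with eigenvalues $m_i\ge a_{ij}$.

The relation $[h,e_j]=\alpha_j(h)e_j$ gives $\sum c_i(m_i-a_{ij})=0$ for each of these eigenvectors, the sum being over the neighbours. Since $c_i>0$, we get $m_i=a_{ij}$. Thus $[h_i,e_j]=a_{ij}e_j$ for all $i,j$. In the same way $[h_i,f_j]=-a_{ij}f_j$, and then $[h_i,h_j]=0$. By Serre's theorem, the $e_i,f_i$ generate a quotient of $\mathfrak g$.

By (7) and (8), the $e_i,f_i$ act locally nilpotently on the $\mathfrak g$-module generated by $z_j$. So do their conjugates under the adjoint group, and these span $\mathfrak g$. By the Poincaré–Birkhoff–Witt theorem the module is finite-dimensional.

By the choice of $h$, the vector $z_j$ has weight $\pm\theta$ in this module. By (7) it is a highest or lowest vector. For $z_3$ we use that, in a finite-dimensional $sl(2)$-module, a vector of weight $\theta_i$ killed by $f_i^{\theta_i+1}$ is killed by $e_i$. So each $z_j$ generates a quotient of the adjoint module, and the presented algebra is $\mathcal F$.

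In (9), the $sl(2)$ relations follow from $h=[e,f]$ and the weights of $e,f$. The argument for the $z_j$ is the same. $\square$

Below, $V(j)$ is the irreducible $sl(2,\mathbb C)$-module of highest weight $j$.

**Lemma 4.** *The kernel of $\mathcal F\to\mathfrak g\otimes S$ contains a finite-dimensional graded submodule $R_0$, without trivial components, such that $\mathcal F/(R_0)$ is a central extension of $\mathfrak g\otimes S$. It has the following properties.*

*(a) For $\ell\ge2$, $R_0$ lies in degree $2$. It contains the adjoint module at most $k(k-1)/2$ times, and any other irreducible module at most $k(k+1)/2$ times.*

*(b) For $sl(2,\mathbb C)$, $R_0$ is a sum of copies of $V(2)$ and $V(4)$. Their multiplicities are at most $(0,1)$, $(3,5)$, $(14,13)$ for $k=1,2,3$ respectively. For $k=1$, $R_0$ lies in degree $3$.*

*Proof.* We choose $R_0$ degree by degree. Suppose it is chosen in degrees below $m$. Let $G=\bigoplus G_j$ be the resulting quotient of $\mathcal F$, and let $K=\bigoplus K_j$ be the kernel of $G\to\mathfrak g\otimes S$. In degree $m$, take a submodule of $\mathcal F$ that maps isomorphically onto the sum of the non-trivial components of $K_m$. Thus at step $m$ the modules $K_j$ with $j<m$ are trivial.

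If $K_j$ and $K_{j+1}$ are both trivial, then $K_j$ is central. Indeed, $[K_j,\mathfrak g\otimes T]$ is a sum of adjoint modules lying in $K_{j+1}$, so it vanishes. The final kernel is therefore central. It remains to bound the non-trivial part of each $K_m$.

*Degree 2.* We have
$$G_2=(\Lambda^2\mathfrak g\otimes S^2T)\oplus(S^2\mathfrak g\otimes\Lambda^2T).$$
An irreducible module of highest weight $\mu$ occurs in $\mathfrak g\otimes\mathfrak g$ at most $\dim\mathfrak g_{\mu-\theta}$ times, hence at most once if $\mu\neq\theta$. The adjoint module occurs once in $\Lambda^2\mathfrak g$, where it accounts for $\mathfrak g\otimes S_2$, and at most once in $S^2\mathfrak g$. This gives the bounds in (a). For $sl(2,\mathbb C)$, the non-trivial part of $K_2$ is $V(4)\otimes\Lambda^2T$.

*Identities in degree $m\ge3$.* For $j<m$ there is a unique decomposition of modules $G_j=(\mathfrak g\otimes S_j)\oplus K_j$. Write $x(p)$ for the element $x\otimes p$ of the first summand. All polynomials below are homogeneous of positive degree. For $\deg p+\deg q<m$, equivariance gives
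$$[x(p),y(q)]=[x,y](pq)+(x,y)\,\kappa(p,q),\qquad\kappa(p,q)\in K, \tag{10}$$
where $(\,,)$ is the Killing form.

The $K_j$ with $j\le m-2$ are central. It follows that $K_{m-1}$ is spanned by values of $\kappa$. Also, $G_m$ is spanned by $[\mathfrak g\otimes T,K_{m-1}]$ and the elements $[x(t),y(q)]$ with $t\in T$, $q\in S_{m-1}$. For $H,H'\in\mathfrak h$ and $\deg(p_1p_2p_3)=m$, the Jacobi identity gives
$$(H,H')\,[\kappa(p_1,p_2),x_\alpha(p_3)]=\alpha(H')[H(p_1),x_\alpha(p_2p_3)]-\alpha(H)[H'(p_2),x_\alpha(p_1p_3)]. \tag{11}$$

We shall use the following observation twice.

$(*)$ Let $\delta\ge1$ and $m\ge\delta+2$. Suppose that a bilinear map $P$, in total degree $m$, satisfies $P(p_1,p_2p_3)=P(p_2,p_1p_3)$ whenever $\deg p_3\ge\delta$. Then, for monomials $p,q$ with $\deg q>\delta$, the value $P(p,q)$ depends only on $pq$.

Indeed, $P(p,q)=P(t,pq/t)$ for any variable $t$ dividing $q$. Moreover, $P(t,w/t)=P(t',w/t')$ for any two variables $t,t'$ dividing a monomial $w$ of degree $m$.

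*The case $\ell\ge2$.* In (11) take $H=H'$ with $\alpha(H)=0$ and $(H,H)\ne0$. This shows that $K_{m-1}$ commutes with all $x_\alpha(t)$, so it is central. Hence the left side of (11) always vanishes.

Taking $\alpha(H)=0$ and $\alpha(H')=1$, we find that for $\deg q\ge2$
$$[H(p),x_\alpha(q)]=\alpha(H)P_\alpha(p,q)$$
for some bilinear map $P_\alpha$. By (11), $P_\alpha$ satisfies $(*)$ with $\delta=1$. So its values span a space $W_\alpha$ of dimension at most $\dim S_m$. We claim that $W_\alpha$ is the whole $\alpha$-weight space of $G_m$. Two kinds of brackets remain to be checked.

First consider $[x_\beta(p),x_\gamma(q)]$ with $\beta+\gamma=\alpha$ and total degree $m$. By antisymmetry and linearity we may assume $q=tq'$ with $t\in T$ and $\deg q'\ge1$. The roots $\beta,\gamma$ are linearly independent, so there is $H$ with $\beta(H)=0$ and $\gamma(H)=1$. By (10),
$$[x_\beta(p),x_\gamma(q)]=[x_\beta(p),[H(t),x_\gamma(q')]]=[H(t),[x_\beta,x_\gamma](pq')]\in W_\alpha .$$

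Next consider $[x_\alpha(t),H(q)]$ with $\deg q=m-1$. The coroots of the roots $\gamma\ne\pm\alpha$ span $\mathfrak h$. So, modulo the centre, $H(q)$ is a combination of brackets $[x_\gamma(q_1),x_{-\gamma}(q_2)]$ with $\gamma\neq\pm\alpha$. The Jacobi identity and (10) reduce this case to the preceding one.

The claim follows. Since $W_\alpha$ maps onto $x_\alpha\otimes S_m$, no root is a weight of $K_m$. Hence $K_m$ is trivial, and (a) is proved.

*The case $sl(2,\mathbb C)$.* By (11) and equivariance, $G_m$ is spanned by the brackets $[x(p),y(q)]$. So its only components are $V(0)$, $V(2)$ and $V(4)$.

The weight $4$ space is spanned by $E(p,q)=[e(p),e(q)]$. By (10) these brackets vanish in degrees below $m$. Applying $\operatorname{ad}h(p_2)$ to $[e(p_1),e(p_3)]=0$ gives
$$E(p_1p_2,p_3)=-E(p_1,p_2p_3).$$
For $m=3$, this identity and antisymmetry show that $E(t,t't'')$ is symmetric in $t,t',t''\in T$. So $V(4)$ occurs at most $\dim S_3$ times. For $m\ge4$ we have
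$$E(p_1,p_2p_3p_4)=-E(p_1p_2,p_3p_4)=E(p_1p_2p_3,p_4)=-E(p_1,p_2p_3p_4).$$
Thus $E=0$, and $V(4)$ does not occur.

Now work in the module $G_m$ modulo its $V(4)$ components. The weight $2$ space is spanned by $P(p,q)=[h(p),e(q)]$. Applying $\operatorname{ad}f$ to $E(p,q)=0$ shows that $P$ is symmetric. The multiplicity of $V(2)$ in $K_m$ is the dimension of this weight space minus $\dim S_m$. For $m=3$ it is therefore at most $k\dim S_2-\dim S_3$.

For $m\ge4$, equation (11) shows that $P$ satisfies $(*)$ with $\delta=2$, because $\kappa(p_1,p_2)$ is central when $\deg p_3\ge2$. If $m\ge5$, one of $p,q$ has degree at least $3$. So the multiplicity is zero.

For $m=4$ we must also consider the restriction of $P$ to $S^2(S_2)$. For $t\in T$, the Jacobi identity for $e(t),f(t),h(t)$ gives $\kappa(t^2,t)=0$. Then (11) gives $P(t^2,t^2)=P(t,t^3)$. The elements $t^2\cdot t^2$ span a subspace of $S^2(S_2)$ that maps onto $S_4$. So the multiplicity is at most $\dim S^2(S_2)-\dim S_4$.

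The bounds obtained are as follows.

| | $V(2)$, degree 3 | $V(2)$, degree 4 | $V(4)$, degree 2 | $V(4)$, degree 3 |
|---|---|---|---|---|
| $k=1$ | 0 | 0 | 0 | 1 |
| $k=2$ | 2 | 1 | 1 | 4 |
| $k=3$ | 8 | 6 | 3 | 10 |

This proves (b). $\square$

In $\mathcal F/(R_0)$, the elements $x(p)$ are defined and satisfy (10) for all polynomials $p$. Suppose that $A=S/(F_1,\dots,F_q)$. Lift each module $\{x(F_j):x\in\mathfrak g\}$ to an adjoint submodule of $\mathcal F$. Let $R$ be the sum of $R_0$ and these lifts.

**Lemma 5.** $\mathcal F/(R)\cong\widehat L$.

*Proof.* The ideal of $\mathcal F/(R_0)$ generated by the $x(F_j)$ contains $x_\alpha(pF_j)=[H(p),x_\alpha(F_j)]$, where $\alpha(H)=1$. It is $\mathfrak g$-stable, so it contains every $x(pF_j)$. Hence $\mathcal F/(R)$ is a central extension of $L$. It is perfect, since its generators lie in the derived algebra.

The natural map $\mathcal F\to\widehat L$ sends $R$ into $Z$. As $R$ has no trivial components, it sends $R$ to zero. A homomorphism over $L$ from a perfect central extension to the universal one is an isomorphism. $\square$

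*Proof of statement 1 of Theorem 1.* Apply Lemma 5 to $A=\mathbb C[t]$, for which $Z=0$. It shows that $t\mathfrak g[t]$ is generated by its degree one part, with defining relations of degree $2$ if $n\ge3$ and of degree $3$ if $n=2$. These relations are the leading terms of (2) and (3) respectively.

Filter $\mathcal E^a$ by the length of brackets. The associated graded algebra is then a quotient of $t\mathfrak g[t]$. So the brackets of length at most $m$ span a space of dimension at most $m\dim\mathfrak g$. Since $\mathfrak g$ is perfect, (4) maps this space onto the elements of $\mathcal A^a$ with a pole of order at most $m$. These form a space of dimension exactly $m\dim\mathfrak g$. Therefore $\mathcal E^a\cong\mathcal A^a$.

For $c\ne a$, relation (1) shows that $\mathcal E^a+\mathfrak g^c$ is stable under $\operatorname{ad}\mathfrak g^a$, hence under $\operatorname{ad}\mathcal E^a$. Thus $[\mathfrak g^c,\mathcal E^a]\subset\mathcal E^a+\mathfrak g^c$. So $\sum_a\mathcal E^a$ is stable under all the generators and equals $\mathcal E_{n,\nu}$. Since $\mathcal A=\bigoplus\mathcal A^a$, the sum is direct and (4) is an isomorphism. $\square$

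*Proof of Theorem 2.* If $X$ is plane, take $k=2$ and one equation $F_1$. Otherwise embed $X$ as a closed curve in $\mathbb C^3$ and take $k=3$. The ideal of a smooth curve in $\mathbb C^3$ is generated by three polynomials [16], so three equations suffice. In the non-plane case Proposition 2 gives $g_X\ge2$, and hence $b\ge4$.

*The case $\ell\ge2$.* By Lemma 4, every multiplicity in $R$ is at most $3$ if $k=2$, and at most $6$ if $k=3$. By Lemma 2, we may generate $R$ by three or six vectors respectively, whose weights are any short roots we choose. Together with (5)–(8), these vectors give a weighted presentation of $\widehat L$.

We first make the weights of the generators distinct. For $k=2$ they are $\pm\alpha_i,\pm\theta$, which are already distinct. For $k=3$ we use Lemma 1(b).

- If $\mathfrak g\ne sl(3,\mathbb C)$, replace $z_3$ by $x_\beta(t_3)$, where $\beta$ is a root different from $\pm\alpha_i$ and $\pm\theta$. If $\ell\ge4$, choose $\beta$ long. This adds one relation, of weight $\beta$.
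- If $\mathfrak g=sl(3,\mathbb C)$, replace $f_1,f_2,z_2,z_3$ by $x_{-\theta},f_1(t_2),f_2(t_3)$. The new set generates, because $e_1,e_2,x_{-\theta}$ generate $\mathfrak g$. This adds three relations, of weights $-\theta,-\alpha_1,-\alpha_2$.

Next we list the weights of (5)–(8).

- The weights of (5) and (6) are $0$, $\pm\alpha_i$, $\alpha_i-\alpha_j$ and $\pm(\alpha_j+(1-a_{ij})\alpha_i)$. Each occurs once and involves at most two simple roots. The only roots among them are the $\pm\alpha_i$.
- The weights of (7) are $\theta+\alpha_i$, $-\theta-\alpha_i$ and, if $k=3$, $\theta-(\theta_i+1)\alpha_i$. The last is the $i$-th simple reflection of $\theta+\alpha_i$. These weights are pairwise distinct, and none is a root or zero.
- For large $M$, the weights of (8) differ from one another, from all the preceding weights, and from the roots.

Suppose that $\ell\ge4$, or that $\ell=3$ and $k=2$. Then each weight of (7) involves at least three simple roots, so it does not occur in (5) or (6). For $\ell\ge4$, at least six short roots differ from all $\pm\alpha_i$ and from $\beta$. The smallest count is $2\ell-2$, in type $B_\ell$. For $\ell=3$, at least four short roots differ from all $\pm\alpha_i$. Choose the weights of the generators of $R$ to be distinct roots among these. Then no weight occurs twice among the relations. Lemma 1(a), with $d=2$ and $m=1$, proves statement 2.

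In the remaining cases with $\ell\ge2$, a weight that is not a root occurs at most twice, and there are at least four short roots.

- If $k=2$, use three distinct short roots for $R$. Then every weight occurs at most twice. Here $\ell=2$, so $b\ge1$.
- If $k=3$, use each short root at most twice for $R$. Then every weight occurs at most four times. Here $b\ge4$.

In every case we have a weighted presentation of $\widehat L$ in which $0$ occurs once and every other weight occurs at most $b+1$ times. To obtain $L$, add $b$ relations of weight $0$ that kill $Z$. Lemma 1(a), with $d=2$ and $m=b+1$, proves statement 1 for $\ell\ge2$.

*The case $sl(2,\mathbb C)$ with $X$ plane and $b\ge2$.* Write $t=t_1$ and $s=t_2$. Let the equation of $X$ be $\sum_{j=0}^D\phi_j(s)t^j=0$ with $\phi_D\ne0$. After translating $s$, we may assume $\phi_D(0)\neq0$. We claim that $L$ is generated by
$$x=e+f(s),\qquad y=e(t)+f(1+st).$$

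In $L$ we have $[x,y]=h$. So the subalgebra generated by $x,y$ contains their weight components $e$, $f(s)$, $e(t)$ and $f(1+st)$. It therefore contains $h(s)$, $h(st)$ and $h(t+st^2)$.

Let $B\subset A$ be the algebra generated by $s$, $st$ and $t+st^2$. The set $J=\{q\in B:qt\in B\}$ is an ideal of $B$ containing $s$ and $1+st$. Multiplying the equation of $X$ by $s^D$ gives
$$\sum_j\phi_j(s)\,s^{D-j}(st)^j=0 .$$
Reducing modulo $J$, we get $\phi_D(0)\in J$. Hence $t\in B$ and $B=A$. The subalgebra thus contains $e(A)$, $f(sA)$ and $f((1+st)A)$. It follows that it contains $f(A)$ and $h(A)$, which proves the claim.

Choose a hyperplane $Z'\subset Z$ and put $L'=\widehat L/Z'$. Use the same letters $x,y$ for the corresponding elements of $L'$. They generate $L'$, because $L'$ is a perfect central extension of $L$.

Lift $Z'$ to a trivial submodule of $\mathcal F$ and add it to $R$. The resulting module contains $V(0)$, $V(2)$, $V(4)$ at most $b-1$, $4$, $5$ times respectively. Since $b\ge2$, Lemma 2 shows that it is generated by vectors of weights
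$$\underbrace{0,\dots,0}_{b-1},\ 2,\ 2,\ -2,\ 4 .$$
Adjoin these vectors to (9). Then replace the generator $f$ by $f(1+st)$, which by Lemma 1(b) adds one relation of weight $-2$.

In this weighted presentation of $L'$, the weight $0$ occurs $b$ times among the relations, and every other weight at most twice. Apply Lemma 1(a) with $d=3$ and $m=b$, grouping the generators into $x$ and $y$. We obtain a presentation of $L'$ with generators $h,x,y$ and $b+2$ relations.

Let $\zeta$ span the central subspace $Z/Z'$. Since $x,y$ generate $L'$, there is a Lie polynomial $W$ with $h-\zeta=W(x,y)$. Adding the relation $h=W(x,y)$ turns $L'$ into $L$, and this same relation eliminates the generator $h$. We are left with $2$ generators and $b+2$ relations. This completes the proof of statement 1.

*The case $sl(2,\mathbb C)$ with $b\ge5$.* Take $k=3$ and three equations, whether or not $X$ is plane. Add to $R$ a lift of all of $Z$. The multiplicities of $V(0)$, $V(2)$, $V(4)$ are then at most $b$, $17$, $13$. We have $3b+2\ge17$. So, by Lemma 2, this module is generated by $b$ vectors of weight $0$ together with $b+1$ vectors of each of the weights $\pm2$.

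With (9) included, no weight occurs more than $b+1$ times among the relations. No weight occurs more than three times among the generators. Lemma 1(a), with $d=4$ and $m=b+1$, proves statement 3.

*The lower bound.* Let a non-zero perfect Lie algebra be written as $\Phi/I$, where $\Phi$ is free on $d$ generators. It is not abelian, so $d\ge2$. Hopf's formula gives an exact sequence
$$0\to H_2(\Phi/I)\to I/[\Phi,I]\to\Phi/[\Phi,\Phi]\to0 .$$
Any set of defining relations spans $I/[\Phi,I]$. It therefore has at least $d+\dim H_2(\Phi/I)$ elements. Since $\dim H_2(L)=b$, and both $L$ and $\widehat L$ are perfect, statement 4 follows. $\square$
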